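\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Untangling polygons requires additional edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an unknotted polygon in $\R^3$ which cannot be made planar without increasing its number of edges, even though the edges may change length freely. This answers a question raised by Calvo in 1999. For links the necessary increase can be linear: there are split links made of $n$ triangles which cannot be pulled apart unless $cn$ of the triangles are bent at the same time.
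\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about polygonal knots and links in $\R^3$, and the number of edges needed while deforming one of them into another. For immersed plane curves, measured by their number of crossings, the corresponding question was settled by Nowik \cite{n}: one can pass between two regularly homotopic curves with at most $n$ crossings without ever exceeding $n+2$ crossings.

For polygons in space the first question is whether an unknot ever needs an additional edge. Calvo \cite{c} states it as the open problem of whether there are topological unknots which are geometrically knotted. Unknots which are stuck when their edge lengths are prescribed have been known since \cite{cj} and \cite{b}. When the lengths are free, the only constraint left is that the edges stay straight and do not cross. We show that this constraint alone can hold an unknot in place. We then show that for links no additive constant will do. The number of edges may have to grow by a definite factor, even to separate a split link.

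Both results come from one rigidity statement. A sufficiently dense collection of straight segments, which are not allowed to pass through each other, can move only by approximately projective transformations.

The results are stated in Section \ref{state}, and the rigidity statement is proved in Section \ref{rig}. It is applied to unknots in Section \ref{unk} and to links in Section \ref{lin}. Section \ref{con} discusses earlier work and the questions that remain.

\section{Definitions and statement of results}\label{state}

A \emph{polygon} is an embedded closed curve in $\R^3$, divided by finitely many vertices into straight edges. A \emph{triangle} is a polygon with three edges. A \emph{link} is a finite collection of disjoint polygons, which we regard as numbered.

\begin{dfn}
\
\begin{enumerate}
\item A \emph{motion} is a continuous movement of the vertices of a link during which it remains embedded. The lengths of the edges and the angles between them may change.
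\item A \emph{deformation} is a finite sequence of motions, insertions of a vertex in the interior of an edge, and inverses of such insertions.
\item The \emph{width} of a deformation is the largest number of edges occurring in it.
\end{enumerate}
\end{dfn}

The classical move of \cite{ab}, which pushes an edge across an empty triangular disc, is an insertion followed by a motion. So any two isotopic links are related by a deformation, and lower bounds on width apply to sequences of the classical moves.

\begin{thm}\label{t1}
For some $n$ there is an unknotted polygon $U$ with $n$ edges such that every deformation from $U$ to a planar polygon has width greater than $n$. In particular, the space of unknotted $n$-gons is disconnected.
\end{thm}

\begin{thm}\label{t2}
There is $c>0$ such that for every sufficiently large $n$ there is a link $L=L_A\cup L_B$ of $n$ triangles with the following properties.
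\begin{enumerate}
\item $L$ is split: it is isotopic to the link of $n$ triangles obtained by translating $L_B$ far away from $L_A$.
\item Every deformation from $L$ to a link in which a plane separates $L_A$ from $L_B$ has width at least $(3+c)n$. In fact, at some moment at least $cn$ components have more than three edges.
\end{enumerate}
\end{thm}

\section{Rigidity}\label{rig}

We identify $\R^3$ with an open hemisphere of $S^3=(\R^4-\{0\})/\R_+$ by $p\mapsto(p,1)$. Segments become great circle arcs shorter than $\pi$, and we allow polygons in $S^3$ made of such arcs. The group $G=GL_4^+(\R)/\R_+$ acts on $S^3$, preserving segments, convex hulls and linking numbers. Projective transformations close to the identity are regarded as elements of $G$. Distances are Euclidean unless stated otherwise.

We will use the local form of the fundamental theorem of projective geometry (see \cite{s}): \emph{a continuous injective map from an open ball of $\R^3$ to $\R^3$, which takes every segment into a line, is the restriction of a projective transformation.}

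The oriented line through $p$ with unit direction $u$ is identified with its Pl\"ucker vector $(u,p\times u)\in\R^6$. The symmetric bilinear form
$$\omega\big((u,m),(v,m')\big)=u\cdot m'+v\cdot m$$
is nondegenerate. On the lines through $p,q$ with directions $u,v$ it equals $(p-q)\cdot(u\times v)$, so it vanishes exactly when the lines are coplanar. If two lines \emph{cross}, that is, have exactly one common point, then arbitrarily small translations of one of them give $\omega$ either sign. For the lines of two oriented segments, the sign of $\omega$ is given by the determinant of the four endpoints in $\R^4$. This sign therefore makes sense for segments in $S^3$, and is preserved by $G$.

\begin{lemma}\label{span}
If $\ell'$ crosses $\ell$, then the lines which cross $\ell$ and lie in any given neighborhood of $\ell'$ span the $5$-dimensional space $\ell^\perp=\{a\in\R^6:\omega(\ell,a)=0\}$.
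\end{lemma}

\begin{proof}
Let $\ell=(u,p\times u)$. These lines are the vectors $(v,p\times v)+s(0,u\times v)$, for $(s,v)$ in a non-empty open subset of $\R\times S^2$. Their span contains $(v,p\times v)$ and $(0,u\times v)$ for all $v\in\R^3$, so its dimension is $3+2$.
\end{proof}

For $\Omega\subseteq\R^3$ let $\Omega_r$ be the set of points at distance at least $r$ from the complement of $\Omega$. We call a compact set $\Omega$ \emph{thick} if its boundary contains no segment, each of its interior points lies in an open ball of radius $20$ contained in $\Omega$, and $\Omega_3$ is non-empty and connected. A compact connected domain with smooth boundary containing no segment becomes thick after a large dilation.

Let $\T^\circ(\Omega)$ be the open set of triangles with ordered vertices whose convex hull lies in $\inte\Omega$, has diameter less than $10$, and has area greater than $\frac14$. Let $\T(\Omega)$ be its closure, which is compact. The \emph{first edge} of a triangle runs from its first vertex to its second. A \emph{unit triangle} is an equilateral triangle of side $1$.

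\begin{lemma}\label{probe}
Let $\Omega$ be thick, let $q\in\inte\Omega$, and let finitely many lines be given. There is a triangle in $\T^\circ(\Omega)$ which misses these lines except possibly at $q$, and whose first edge has $q$ as an interior point and meets $\inte\Omega_4$.
\end{lemma}

\begin{proof}
Take an open ball of radius $20$ in $\Omega$ containing $q$. Let the first edge start just behind $q$ and continue for a distance $8$ in the direction of the center. Put the third vertex at distance $1$ from its end, in a perpendicular direction. Now perturb first the direction of the edge, and then the third vertex, into general position.
\end{proof}

Fix a thick $\Omega$, and a finite set $E$ of oriented segments, each meeting $\inte\Omega$. A \emph{piece} is an element of $\T(\Omega)\cup E$. The first edge of a segment is the segment itself. We denote the oriented line of the first edge of $x$ by $\ell(x)$, and write $\omega(x,y)$ for $\omega(\ell(x),\ell(y))$. Every edge of a piece has an interior point in $\inte\Omega$.

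An \emph{$\e$-perturbation} of a triangle or segment is obtained by moving each vertex a distance at most $\e$. A set of triangles is \emph{$\delta$-dense} in $\T(\Omega)$ if it contains a $\delta$-perturbation of every member of $\T(\Omega)$. Constants in the notation $O(\e)$ depend only on $\Omega$ and $E$.

\begin{dfn}
Given $\e>0$, two pieces are \emph{neighbors} if for all $\e$-perturbations of them the following holds. The two first edges are not parallel, the feet of the common perpendicular of their lines are interior points of these edges, and no other pair of edges, one from each piece, intersect.
\end{dfn}

This is an open condition on the pair, and it persists when $\e$ is decreased. Perturbations of neighbors intersect exactly when $\omega$ vanishes on them. If two pieces have just one common point, which is interior to both first edges, then they are neighbors for small $\e$.

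\begin{prop}\label{main}
The following holds for all sufficiently small $\e$. Let $\Gamma$ be a closed set of pairs $(x,e)$, where $x$ is a piece and $e$ is an $\e$-perturbation of its first edge. Assume that every $x\in\T(\Omega)$ occurs in some pair, and that
\begin{equation}\label{sign}
\omega(x,y)\,\omega(e,e')\geq0\quad\text{if $(x,e),(y,e')\in\Gamma$ and $x,y$ are neighbors.}
\end{equation}
Then there is $g\in G$, within $O(\e)$ of the identity, such that $\ell(e)=g\,\ell(x)$ for all $(x,e)\in\Gamma$.
\end{prop}

\begin{proof}
We begin with the choice of $\e$. A \emph{frame} for a piece $x$ consists of five neighbors $y_1,\dots,y_5\in\T^\circ(\Omega)$ of $x$ with $\omega(x,y_j)=0$, such that the lines of any $\e$-perturbations of $y_1,\dots,y_5$ are linearly independent in $\R^6$. Let $\Sigma$ be the compact set of unit triangles whose first edge contains the origin in its closed middle third. We require the following.
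\begin{enumerate}
\item[(a)] Every piece has a frame whose first edges meet $\inte\Omega_4$.
\item[(b)] Every piece whose first edge meets $\Omega_4$ has a frame of unit triangles whose first edges have midpoints in $\inte\Omega_3$.
\item[(c)] For any $x_1,x_2,x_3\in\Sigma$ there are $z_1,z_2,z_3\in\Sigma$ which are neighbors of each other and of each $x_i$, and such that the first edges of any $\e$-perturbations of $z_1,z_2,z_3$ have independent directions.
\end{enumerate}
For a single piece, (a) holds with some $\e$ by Lemmas \ref{probe} and \ref{span}. So does (b), starting from a unit triangle in general position. The same $\e$ works for all nearby pieces, after translating the $y_j$ slightly. For a single triple, (c) holds with some $\e$ by general position, and the same $z_j$ work for nearby triples. By compactness, all three conditions hold for all small $\e$.

Let $\Gamma(x)\subseteq\R^6$ be the set of lines $\ell(e)$ with $(x,e)\in\Gamma$. Their directions are close to each other, so two of them which are proportional are equal.

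\smallskip
\emph{Step 1. Only countably many lines are of the form $\ell(x)$ with $\Gamma(x)$ having more than one element.}

Otherwise there are pieces $x_k\to x$ with $\ell(x_k)\neq\pm\ell(x)$, and $a_k,b_k\in\Gamma(x_k)$ converging to distinct limits $a,b$. Since $\Gamma$ is closed, $a,b\in\Gamma(x)$. Let $y_1,\dots,y_5$ be a frame for $x$. The functional $\omega(\ell(x_k),\cdot)$ does not vanish on $\ell(x)^\perp$. So by Lemma \ref{span} there are triangles $y$ arbitrarily close to $y_j$ with $\omega(x,y)=0$ and $\omega(x_k,y)\neq0$. Translating them slightly, we obtain triangles $y_{jk}$, converging to $y_j$ as $k\to\infty$, with
$$\omega(x,y_{jk})\,\omega(x_k,y_{jk})<0.$$
Choose $c_{jk}\in\Gamma(y_{jk})$, and pass to a subsequence so that $c_{jk}\to c_j\in\Gamma(y_j)$. For large $k$, $y_{jk}$ is a neighbor of both $x$ and $x_k$, so \eqref{sign} gives $\omega(a,c_{jk})\,\omega(a_k,c_{jk})\leq0$. In the limit, $\omega(a,c_j)=0$. In the same way $\omega(b,c_j)=0$. The five vectors $c_j$ are independent, so $a=b$, a contradiction.

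\smallskip
\emph{Step 2. Each $\Gamma(x)$ has at most one element.}

Let $y\in\T^\circ(\Omega)$ be a neighbor of $x$ with $\omega(x,y)=0$, and assume $\Gamma(y)=\{c\}$. Then $y$ is a limit of translates on which $\omega(x,\cdot)$ is positive, and of translates on which it is negative. The lines which $\Gamma$ assigns to these translates converge to $c$. So \eqref{sign} implies
\begin{equation}\label{inc}
\omega(a,c)=0\quad\text{for all }a\in\Gamma(x).
\end{equation}
Now perturb a frame for $x$, keeping it a frame, so that its five lines avoid the countable set of Step 1. By \eqref{inc}, $\Gamma(x)$ is orthogonal to five independent vectors, which proves the claim.

When $\Gamma(x)$ is non-empty we denote its element by $f(x)$. The map $f$ is continuous, since its graph is compact. By \eqref{inc}, if $x$ and $y\in\T^\circ(\Omega)$ are intersecting neighbors, then $f(x)$ and $f(y)$ are coplanar.

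\smallskip
\emph{Step 3. The map $f$ induces a projective map on points.}

Let $p\in\Omega_2$, so that $x+p\in\T^\circ(\Omega)$ for all $x\in\Sigma$. Take $x_i,z_j$ as in (c). The three lines $f(z_j+p)$ are pairwise coplanar and have independent directions, so they have a common point $o$. A line coplanar with each of them must contain $o$, since otherwise all three would lie in the plane which it spans with $o$. Thus any three of the lines $f(x+p)$, $x\in\Sigma$, have a common point. Fix $x_1,x_2\in\Sigma$ with perpendicular first edges, and let $F(p)$ be the unique common point of $f(x_1+p)$ and $f(x_2+p)$. Then $F(p)\in f(x+p)$ for every $x\in\Sigma$. The map $F$ is continuous, and $|F(p)-p|=O(\e)$.

Let $\beta$ be a closed ball of radius $\frac1{10}$ centered in $\Omega_3$. Any segment in $\beta$ lies in the middle third of the first edge of a unit triangle $x$. So $F$ takes it into the line $f(x)$, whose direction is within $O(\e)$ of that of the segment.

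We claim that $F$ is injective on $\beta$. Otherwise some fiber of $F|_\beta$ has diameter $d>0$, attained at points $p,q$. We have $d=O(\e)$, so there is $r\in\beta$ with $|r-p|=2d$ and with the angle $qpr$ between $45^\circ$ and $135^\circ$. The angle between the lines $rp$ and $rq$ is then at least $10^\circ$. So $F$ takes the segments $rp$ and $rq$ into two distinct lines. Both lines contain $F(r)$ and $F(p)=F(q)$, so $r$ belongs to the same fiber. This contradicts the definition of $d$.

By the fundamental theorem, $F$ is projective on each such $\beta$. Since $\Omega_3$ is connected, it agrees with a single projective transformation $g$ near $\Omega_3$. As $g$ moves five fixed points in general position by $O(\e)$, it is within $O(\e)$ of the identity.

\smallskip
\emph{Step 4. $f(x)=g\,\ell(x)$ whenever $f(x)$ is defined.}

By Step 3 this holds for unit triangles whose first edge has its midpoint in $\Omega_3$. If it holds for the members $y_j$ of a frame for $x$, then it holds for $x$, because both $f(x)$ and $g\,\ell(x)$ are orthogonal to the five independent vectors $f(y_j)$. Apply this first with (b), and then with (a).
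\end{proof}

We will apply Proposition \ref{main} to Hausdorff limits of finite sets of pairs. Condition \eqref{sign} passes to such limits, since being neighbors is an open condition.

The group $G$ is not compact, so we also need to know that a dense link cannot degenerate while staying embedded.

\begin{lemma}\label{proper}
For every ball $D\subseteq\R^3$ there is $\eta_0>0$ with the following property. Let links $L_k$ converge, vertex by vertex, to a link $L$ in $\R^3$, and let $g_k\in G$. Assume that for each $k$, every unit segment with midpoint in $D$ has an $\eta_0$-perturbation among the edges of $g_kL_k$. Then a subsequence of $g_k$ converges in $G$.
\end{lemma}

\begin{proof}
Let $o\in\Pi$ be a point and a plane in $\R P^3$. Choose $q\in D-\Pi$, and two perpendicular unit segments with midpoint $q$ whose plane misses $o$. Their projections from $o$ cross transversally. So for small $\eta_0$, any $\eta_0$-perturbations of the two segments are met by a common line through $o$, at points of a fixed closed ball around $q$ which misses $\Pi$. The same choices work for nearby pairs $(o,\Pi)$. By compactness, one $\eta_0<\frac1{10}$ works for all pairs.

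Represent $g_k^{-1}$ by a matrix $h_k$ of norm $1$, and pass to a subsequence with $h_k\to h$. We must show that $h$ is invertible. If not, choose $o$ in its kernel and $\Pi$ containing its kernel. We obtain points $a_k,b_k$, collinear with $o$, on two non-adjacent edges of $g_kL_k$. We may assume that these are the same two edges for all $k$, and that $a_k\to a$ and $b_k\to b$, with $a,b\notin\Pi$. Then $ha$ and $hb$ are non-zero proportional vectors, and they represent points on the corresponding edges of $L$. Since $L$ lies in an open hemisphere these points coincide, which is impossible.
\end{proof}

\section{Unknots}\label{unk}

Our unknot is the boundary of a thin band, which follows a path filling a ball densely. Such a band could normally be retracted from its ends. We prevent this by hooking each end with a corner of the path.

Let $\Omega$ be the ball of radius $100$ around the origin. We define a polygonal path $P$ with vertices $p_0,\dots,p_N$. It begins with
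\begin{gather*}
p_0=(400,0,0),\quad p_1=(0,0,0),\quad p_2=(0,-2,0),\\
p_3=(300,1,0),\quad p_4=(0,-3,0),\quad p_5=(0,-4,1),
\end{gather*}
and ends with $p_{N-i}=\sigma(p_i)$ for $0\leq i\leq5$, where $\sigma(x,y,z)=(-x,-y,z+10)$. The edges $p_2p_3$ and $p_3p_4$ cross $p_0p_1$ at $(200,0,0)$ and $(225,0,0)$, and there are two such crossings at the other end.

Given $\delta>0$, we choose the remaining vertices so that the triangles $(p_i,p_{i+1},p_{i+2})$, $4\leq i\leq N-6$, belong to $\T^\circ(\Omega)$ and are $\delta$-dense in $\T(\Omega)$. To do so, note that $\T^\circ(\Omega)$ is connected. Indeed, a triangle can be translated to the center of $\Omega$, made isosceles by sliding a vertex parallel to a longest side, made equilateral by raising this vertex, and then rescaled and rotated. So there is a sufficiently dense path $(a(s),b(s),c(s))$ in $\T^\circ(\Omega)$, from a triangle $(p_4,p_5,*)$ to a triangle $(*,p_{N-5},p_{N-4})$. For a fine subdivision $s_0,s_1,\dots$ of its parameter, take the vertices
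$$a(s_0),\ b(s_0),\ c(s_0),\ a(s_1),\ b(s_1),\ c(s_1),\ \dots$$
Finally perturb $p_6,\dots,p_{N-6}$, so that $P$ is embedded apart from the four crossings above, and no two consecutive edges lie in a vertical plane.

Let $\tau=(0,0,t)$ with $t>0$ small. We define $U$ to be the closed curve with the $2N$ vertices
$$p_0-\tfrac14\tau,\ \ p_1,\dots,p_{N-1},\ \ p_N-\tfrac14\tau,\ \ p_{N-1}+\tau,\dots,p_1+\tau.$$
The vertices $p_0-\frac14\tau$ and $p_N-\frac14\tau$ are called the \emph{tips}. The two edges at a tip are \emph{tip edges}, and their convex hull is a \emph{tip disc}.

\begin{lemma}\label{triv}
For small $t$, $U$ is an unknotted polygon.
\end{lemma}

\begin{pf}
Cut the corner at $p_3$ off $P$ along the line $y=-\frac1{10}$, $z=0$, and cut the corner at $p_{N-3}$ in the same way. The resulting path $P'$ is embedded, and no two of its consecutive edges lie in a vertical plane. Let $U'$ be obtained from $P'$ as $U$ was from $P$. For small $t$, the two tip discs and the vertical parallelograms of height $t$ over the other edges of $P'$ form an embedded disc with boundary $U'$.

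We recover $U$ by pushing four edges of $U'$ across the corners that were cut off. At the first end these are two triangular discs, in the planes $z=0$ and $z=t$, and in the region $190\leq x\leq300$. The tip edges meet these planes only where $x=0$ or $x=320$. So each of the two discs meets $U'$ only in the edge being pushed. The same holds at the other end.
\end{pf}

Let $m=(100,0,0)$, and shorten the first and last edges of $P$ to $mp_1$ and $p_{N-1}\sigma(m)$. The shortened path is embedded. We attach a piece to each of its edges. For $4\leq i\leq N-6$, the piece of $p_ip_{i+1}$ is the triangle $(p_i,p_{i+1},p_{i+2})$. Each of the remaining edges is its own piece, and these edges form the set $E$, which does not depend on $\delta$. Each piece corresponds to two edges of $U$, which we orient as in $P$.

Fix $\e$ small enough for Proposition \ref{main} and for the estimates below. We also require $\e,\delta\leq\frac12\eta_0$, where $\eta_0$ is given by Lemma \ref{proper} for $D=\Omega_3$.

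\begin{dfn}
Let $V$ be a polygon in $S^3$ whose vertices correspond to those of $U$.
\begin{enumerate}
\item $V$ is \emph{$\eta$-close} if each vertex other than a tip is within $\eta$ of the corresponding $p_i$, and each tip edge contains a point within $\eta$ of $m$ or of $\sigma(m)$, respectively.
\item $V$ has \emph{correct signs} if for any two edges whose pieces $x,y$ are neighbors, $\omega$ is non-zero on these edges and has the sign of $\omega(x,y)$.
\item $V$ is \emph{hooked} if its first tip disc meets the edge corresponding to the edge $p_2p_3$ of $U$, and its second tip disc meets the edge corresponding to $p_{N-3}p_{N-2}$.
\end{enumerate}
\end{dfn}

The last two properties are invariant under $G$. If $V$ is $\e$-close, we may shorten its tip edges at the points given in (1). Then every edge is an $\e$-perturbation of the first edge of its piece.

For small $t$, $U$ is $\frac\e2$-close. It has correct signs, since $\omega(x,y)\neq0$ for neighbors in an embedded path. It is hooked, since over the point $(200,0,0)$ of $p_2p_3$ the tip edges have heights $-\frac t8$ and $\frac{3t}8$, and likewise at the other end.

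\begin{lemma}\label{tip}
Let $V$ be $\e$-close and hooked. Then its tip edges pass within $O(\e)$ of $(200,0,0)$ or of $\sigma(200,0,0)$, respectively. Its tip discs are non-degenerate, and all polygons sufficiently near $V$ are hooked.
\end{lemma}

\begin{proof}
We treat the first tip $u$, using the round metric of $S^3$. Let $C$ be the half great circle from $p_1$ through $m$ to the antipode of $p_1$. The two tip edges start at points $v,v'$ near $p_1$, pass through points $w,w'$ near $m$, and are shorter than $\pi$. So they lie within $O(\e)$ of $C$, and the distance from $u$ to $w$ and $w'$ is bounded away from $\pi$. The tip disc is the union of the convex hulls of $\{v,v',w,w'\}$ and $\{w,w',u\}$. It therefore lies within $O(\e)$ of each of the tip edges.

Let $e$ be the edge of $V$ corresponding to $p_2p_3$. The segment $p_2p_3$ meets $C$ only at $(200,0,0)$, and at a non-zero angle. So every common point of $e$ and the tip disc is within $O(\e)$ of $(200,0,0)$. This gives the first statement. It also shows that the endpoints of $e$ are not in the disc, and that $e$ misses the side $vv'$. It misses the other two sides because $V$ is embedded. So the disc is non-degenerate and $e$ passes transversally through its interior, which is an open condition.
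\end{proof}

\begin{lemma}\label{imp}
Let $\delta$ be sufficiently small. If $V$ is $\e$-close, hooked, and has correct signs, then $gV$ is $\frac\e2$-close for some $g\in G$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $V_k$, for paths $P_k$ with $\delta_k\to0$. Let $\Gamma_k$ be the set of pairs $(x,e)$, where $e$ is an edge of $V_k$, shortened if it is a tip edge, and $x$ is its piece. A subsequence of $\Gamma_k$ converges to a set $\Gamma$ which satisfies the hypotheses of Proposition \ref{main}. Let $g$ be the resulting transformation.

The distance between the line of an edge of $g^{-1}V_k$ and the line of its piece tends to $0$, uniformly over all edges. The angles of $P_k$ are bounded away from $0$ and $\pi$ independently of $k$. So the distances between the vertices of $g^{-1}V_k$, other than the tips, and the corresponding vertices of $P_k$ also tend uniformly to $0$. By Lemma \ref{tip}, and since $g$ is within $O(\e)$ of the identity, the edges at the first tip of $g^{-1}V_k$ run from near $p_1$ to within $O(\e)$ of $(200,0,0)$. Their lines converge to the $x$-axis, so they contain points converging to $m$. The second tip is treated in the same way. Thus $g^{-1}V_k$ is $\frac\e2$-close for large $k$, a contradiction.
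\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $\delta$ as in Lemma \ref{imp}, then $P$, and then $t$. Let $U_s$, $0\leq s\leq1$, be a motion with $U_0=U$. Let $I$ be the set of $s$ for which $U_s$ is hooked, has correct signs, and has an $\frac\e2$-close image under $G$. We have seen that $0\in I$.

The set $I$ is open. Indeed, let $s\in I$ and let $gU_s$ be $\frac\e2$-close. For $s'$ near $s$, the polygon $gU_{s'}$ is $\e$-close, has correct signs, and is hooked by Lemma \ref{tip}. So $s'\in I$ by Lemma \ref{imp}.

To see that $I$ is closed, let $s_k\in I$ converge to $s$, with corresponding $g_k\in G$. By Lemma \ref{proper} we may assume $g_k\to g\in G$. Then $gU_s$ is $\frac\e2$-close and hooked, as these are closed conditions. If $\omega$ vanished on two of its edges whose pieces are neighbors, these edges would cross at interior points. So the signs remain correct, and $s\in I$.

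Thus $I=[0,1]$. An $\e$-close polygon is not planar, since it has vertices near four fixed non-coplanar points. If it is also hooked, then no two of its consecutive edges are collinear, so no vertex can be removed. A deformation of $U$ of width $n=2N$ therefore consists only of motions, and never reaches a planar polygon. By Lemma \ref{triv}, $U$ is unknotted.
\end{proof}

\section{Links}\label{lin}

We fill two solid bodies with triangles, one body fitting exactly into a cavity of the other. Each body can then move only projectively, and the shape of the cavity leaves no room for a relative projective motion.

\begin{lemma}\label{ball}
There is a smoothly embedded closed ball $B\subseteq\R^3$, whose boundary contains no segment, such that the identity is isolated in $\{h\in G:hB\subseteq B\}$.
\end{lemma}

\begin{proof}
Take points $q_1,\dots,q_5$, no four of them coplanar. An infinitesimal projective transformation $X$ which vanishes at these points is zero, so $\|X\|=\max_i|X(q_i)|$ is a norm on the finite-dimensional space of such vector fields. Hence there is $\rho>0$ such that $|X(p)-X(q_i)|\leq\frac12\|X\|$ for all $X$, whenever $|p-q_i|<\rho$.

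Join small round balls around $q_1,\dots,q_5$ in a chain by very thin tubes, and smooth the result. We obtain a ball $B$, with outer unit normal $\nu$, having the following property. For each $i$ and each unit vector $u$ there is $p\in\partial B$ with $|p-q_i|<\rho$ and $\nu(p)\cdot u>\frac12$. This property is stable under $C^1$-small perturbations, so we may assume that $\partial B$ is real analytic. Being compact, it then contains no segment.

If $h_k\neq\mathrm{Id}$ converge to the identity and $h_kB\subseteq B$, then after rescaling and passing to a subsequence they yield a field $X\neq0$ with $X\cdot\nu\leq0$ on $\partial B$. Choose $i$ with $|X(q_i)|=\|X\|$, and let $u$ be the direction of $X(q_i)$. At the corresponding point $p$ we have $X(p)\cdot\nu(p)>\frac12\|X\|-\frac12\|X\|=0$, a contradiction.
\end{proof}

Let $A$ be a much larger closed round ball, centered in $B$, with $\inte B$ removed. After a dilation both $A$ and $B$ are thick. We use Proposition \ref{main} for $A$ and for $B$, with $E$ empty. Fix $\e$ small enough for both. We also require that for any two transformations $g_A,g_B$ which the proposition may produce, $g_A^{-1}g_B$ lies in the neighborhood of the identity given by Lemma \ref{ball}. As before we take $\e,\delta\leq\frac12\eta_0$, now for a ball $D\subseteq A_3$.

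\begin{dfn}
A \emph{$\delta$-model} is a finite set $\M\subseteq\T^\circ(A)\cup\T^\circ(B)$ of disjoint triangles which is $\delta$-dense in $\T(A)$ and in $\T(B)$. A \emph{realization} of $\M$ is a collection of disjoint oriented triangles $T'$ in $S^3$, one for each $T\in\M$, such that $\lk(S',T')=\lk(S,T)$ for all $S\neq T$. It is \emph{$\eta$-close} if each $T'$, with a suitable choice of first vertex, is an $\eta$-perturbation of $T$.
\end{dfn}

By general position, $\delta$-models exist for all $\delta$. A triangle of $\T^\circ(A)$ has linking number $0$ with a triangle of $\T^\circ(B)$, since their convex hulls are disjoint.

\begin{lemma}\label{close}
For every $\eta>0$ and all sufficiently small $\delta$, every $\e$-close realization of a $\delta$-model has an $\eta$-close image under $G$.
\end{lemma}

\begin{proof}
Let $S,T$ be neighbors. Along a generic path in the convex set of their $\e$-perturbations, the linking number changes only when $\omega$ changes sign. It then changes by $1$, in a direction determined by the new sign. So two disjoint pairs in this set with the same linking number have the same sign of $\omega$.

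Now suppose there are counterexamples with $\delta_k\to0$. For each $k$ form the set of all pairs $(T,T')$, together with their simultaneous cyclic relabelings. Pass to a subsequence along which these sets converge. By the previous paragraph, Proposition \ref{main} applies to the limit, separately over $\T(A)$ and over $\T(B)$. A triangle is determined by the lines of its edges, so we obtain $g_A,g_B\in G$ such that every limiting pair is of the form $(T,g_AT)$ or $(T,g_BT)$, respectively.

Suppose that $g_A(\inte A)$ and $g_B(\inte B)$ have a common point $q$. Applying Lemma \ref{probe} twice, we find $S\in\T^\circ(A)$ and $T\in\T^\circ(B)$ such that $g_AS$ and $g_BT$ meet only at $q$, where their first edges cross. Small translations of $T$ give two different linking numbers, so we may arrange that $\lk(g_AS,g_BT)\neq0$. For large $k$, members of the $k$th model close to $S$ and $T$ are then realized with non-zero linking number, which is impossible.

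So $h=g_A^{-1}g_B$ takes $\inte B$ into the complement of $\inte A$. Since $h$ is close to the identity, $hB\subseteq B$, and so $g_A=g_B$ by Lemma \ref{ball}. But then $g_A^{-1}$ makes the $k$th realization $\eta$-close for large $k$, a contradiction.
\end{proof}

The next lemma shows that a component which has been bent, and becomes a triangle again, must be back in its place.

\begin{lemma}\label{back}
For all sufficiently small $\eta$ and $\delta$ the following holds. If in a realization of a $\delta$-model, $T'$ is an $\eta$-perturbation of $T$ for all $T$ but one, then the realization is $\e$-close.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $\eta_k,\delta_k\to0$, and let $T_k$ be the exceptional triangle. We may assume that $T_k\to T\in\T(\Omega)$, where $\Omega$ is $A$ or $B$. We may also assume that $T_k'$ converges to a closed path $Z$ in $S^3$, consisting of three great circle arcs of length at most $\pi$. If $S\in\T^\circ(\Omega)$ misses $T$ and $Z$, then by approximating $S$ with members of the models we get
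\begin{equation}\label{lk}
\lk(Z,S)=\lk(T,S).
\end{equation}

Let $q\in\inte\Omega$ be an interior point of an edge of $T$. If $q\notin Z$, then Lemma \ref{probe} gives a triangle which misses $Z$ and meets $T$ only at $q$. Two small translates of it have different linking numbers with $T$ and equal linking numbers with $Z$, contradicting \eqref{lk}. So $Z$ contains a subsegment of each edge of $T$.

It follows that the three arcs of $Z$ lie on the great circles of the three edges of $T$. Each corner of $Z$ is thus a vertex of $T$ or its antipode. If $vw$ is an edge of $T$, then of the four arcs shorter than $\pi$ joining $\pm v$ to $\pm w$, only $vw$ itself contains interior points of $vw$. So $Z$ coincides with $T$, and by \eqref{lk} their orientations agree. Hence $T_k'$ is an $\e$-perturbation of $T_k$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
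Choose $\eta<\e$ for Lemma \ref{back}, and then $\delta$ for both lemmas. Fix a $\delta$-model $\M$, and let $r$ be its number of triangles. Given $n\geq r$, replace each $T\in\M$ by a \emph{class} of at least $\lfloor n/r\rfloor$ translates of $T$ in its normal direction, with $n$ triangles in all. We take the translations so small that any choice of one triangle from each class is an $\e$-close realization, with each triangle still in $\inte A$ or $\inte B$. The triangles in $A$ form $L_A$, and those in $B$ form $L_B$.

Any two orientation preserving smooth embeddings of a closed ball in the connected manifold $\R^3-L_A$ are related by a compactly supported ambient isotopy. Applying this to the inclusion of $B$ and to a distant translate of it proves (1).

For (2), consider a deformation of $L$ during which fewer than $\lfloor n/r\rfloor$ components have more than three edges at any one time. At each moment we can then make a \emph{selection} of one three-edged component from each class. Linking numbers are preserved, so every selection is a realization of $\M$. Call it \emph{good} if it has an $\e$-close image under $G$. By Lemma \ref{close} it then has an $\eta$-close image. So by Lemma \ref{back}, a good selection remains good when one of its members is exchanged for another triangle of the same class. Thus at any given moment either all selections are good or none is.

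Initially they are good. Inserting or removing a vertex does not affect this, since a selection for the link with the additional vertex is also a selection for the link without it. During a motion we may keep one selection throughout. The set of times at which it is good is open, because $\eta<\e$, and it is closed by Lemma \ref{proper}. So the selections are good at the end of the deformation.

In an $\e$-close realization, the triangles coming from $B$ lie in the convex hull of those coming from $A$. This property is invariant under $G$. So at the end no plane separates $L_A$ from $L_B$. This proves (2), with $c=\frac1{2r}$.
\end{proof}

\section{Concluding remarks}\label{con}

We first compare Theorem \ref{t1} with earlier work on polygons. Calvo \cite{c} proved that the unknotted $n$-gons form a connected space for $n\leq7$. He also showed that hexagonal trefoils of one handedness, and heptagonal figure-eight knots, each form two components when the vertices are numbered. The stuck unknots of Cantarella and Johnston \cite{cj} and of Biedl et al.\ \cite{b} rely on prescribed edge lengths. The device of doubling a stuck path to obtain an unknot, which we use in Section \ref{unk}, appears in \cite{b}. Deformations of immersed polygons in the plane are studied in \cite{my} and \cite{v}.

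The sign of $\omega$ is the basic invariant of configurations of skew lines, see \cite{vv}. The principle behind Proposition \ref{main}, that the orientation data of a dense configuration determine it projectively, is known for points in the plane from the work of Goaoc et al.\ \cite{g} on limits of order types.

Next we compare Theorem \ref{t2} with other measures of complexity. For plane curves two additional crossings always suffice \cite{n}. For arc presentations, Dynnikov \cite{d} proved that an unknot can be untangled, and a split link separated, with no increase in the number of arcs. Theorems \ref{t1} and \ref{t2} show that both of his statements fail for the number of edges. For link diagrams, Burton et al.\ \cite{bu} found unknots which need three additional crossings. Lunel, de Mesmay and Spreer \cite{lms} found split links with $n$ crossings which need at least a constant multiple of $\sqrt n$ additional crossings. For ropes of fixed length and thickness, Coward and Hass \cite{ch} constructed a split link which cannot be separated.

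Finally, we point out what is not proved here. Our arguments use compactness, and give no explicit value for $n$ in Theorem \ref{t1} or for $c$ in Theorem \ref{t2}. Also, for the unknot we show only that at least one additional edge is needed. The linear bound for links rests on Lemma \ref{back}, where linking numbers return a bent component to its place, and we know of no substitute for this within a single knot. We leave open whether the number of additional edges needed to untangle an unknot is unbounded.

\end{document}
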